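\documentclass{elsarticle}
\usepackage{amssymb, amsmath, latexsym, enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{remark}{Remark}
\newproof{proof}{Proof}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\leg}[2]{\big(\tfrac{#1}{#2}\big)}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{sf}
\DeclareMathOperator{\spn}{spn}

\begin{document}

\begin{frontmatter}

\title{A short proof of the characterization of almost universal ternary
quadratic polynomials with odd prime power conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haensch determined which positive ternary quadratic polynomials of odd prime
power conductor, suitably normalized, miss only finitely many positive integers.
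We give a short proof of her theorem, and correct one clause of its statement.
The proof uses no classification of local lattices and no formulae for spinor
exceptions. Sufficiency is reduced to the theorem of Duke and Schulze-Pillot by
means of a few explicit symmetries. Necessity follows from factoring the Gram
determinant of two vectors.
\end{abstract}

\begin{keyword}
almost universal polynomials \sep ternary quadratic forms \sep spinor genus

\MSC[2010] 11E12 \sep 11E20 \sep 11E25
\end{keyword}

\end{frontmatter}

\section{Introduction}

Which integers are values of a given quadratic polynomial? By a theorem of Gauss,
every positive integer is a sum of three triangular numbers. A polynomial with
the weaker property of missing only finitely many positive integers is called
\emph{almost universal}. For weighted ternary sums of squares and triangular
numbers, almost universality was settled by Kane and Sun \cite{KS}, Chan and Oh
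\cite{CO09}, and Chan and Haensch \cite{CH}.

The general problem concerns cosets of lattices. If $N$ is a positive definite
$\Z$-lattice with quadratic map $Q$ and bilinear form $B$, and $\nu\in\Q N$, then
\[
Q(x)+2B(\nu,x)=Q(\nu+x)-Q(\nu)\qquad(x\in N).
\]
The \emph{conductor} of $\nu+N$ is the index of $N$ in $M:=\Z\nu+N$. In rank at
least four an asymptotic local-global principle is available \cite{CO13}, but in
rank three there are further obstructions. For example, the polynomial
\[
f=7x^2+2x+y^2+14z^2,\qquad 7f+1=(7x+1)^2+7y^2+98z^2,
\]
represents every integer over every $\Z_q$. Theorem \ref{main} will show that it
is not almost universal, the reason being that $\lan1,7,98\ran$ does not
represent $2$.

Haensch \cite[Theorem 7]{H14} gave a criterion for almost universality when the
conductor is a power of an odd prime $p$, and treated conductor $2$ in
\cite{H15}. The proof in \cite{H14} is the only one of that criterion known to
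us. It classifies the universal ternary $\Z_2$-lattices, computes spinor norms at
$p$ from a Jordan splitting, and finds the primitive spinor exceptions from the
formulae of Earnest, Hsia and Hung \cite{EHH}. It then applies the theorem of
Duke and Schulze-Pillot \cite{DSP} for sufficiency, and Schulze-Pillot's theorem
on exceptional square classes \cite{SP00} for necessity.

Of these ingredients we keep only \cite{DSP}, which passes from a spinor genus to
a single lattice. To place an integer in the right spinor genus, we need just one
prime, a nonresidue modulo $p$, at which a spinor norm can be changed freely
(Lemma \ref{spinor}). The conditions of the theorem are what one reads off when
no such prime exists. The converse uses no spinor genera at all
(Lemma \ref{descent}).

One correction is needed. Condition (2)(d) of \cite[Theorem 7]{H14} asks that a
certain integer be represented by $\nu+N$, whereas the proof given there works
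with representation by $M$. The version with $M$ is the true one, and it is the
one we prove. The version with $\nu+N$ is sufficient but not necessary;
Remark \ref{counter} gives a counterexample.

Several ideas below are borrowed. Lemma \ref{reduce} and the first observations
in Lemma \ref{local} are from \cite{H14}. Lemma \ref{spinor} is a direct version,
for this setting, of the method of Kneser \cite{Kn} and Schulze-Pillot
\cite{SP80} for representations by spinor genera. The phenomenon behind
Lemma \ref{descent} was observed by Jones and Pall \cite{JP} and explained
through spinor genera by Earnest \cite{E80}. Our proof of that lemma extends a
factorization argument which Kaplansky used for particular forms (see
\cite[Lemma 2.1]{Ja}). The factor we use is the equation of a tangent plane, as
in the description of the Brauer--Manin obstruction by Colliot-Th\'el\`ene and Xu
\cite[\S5.8]{CX}. None of these results is assumed in the proof.

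\section{Preliminaries}

Our notation is that of \cite{OM}. We write $\lan a_1,a_2,a_3\ran$ for a diagonal
lattice and $[a_1,\dots,a_n]$ for a diagonal space. The symmetry in an
anisotropic vector $x$ is $\tau_x(y)=y-2B(x,y)x/Q(x)$, and its spinor norm is
$\theta(\tau_x)=Q(x)$. Sets of spinor norms are regarded as unions of square
classes. A $\Z_q$-lattice is \emph{universal} if it represents every element of
$\Z_q$.

Let $N$ be a positive definite ternary $\Z$-lattice with $B(N,N)\subseteq\Z$
(see Remark \ref{half} on this convention). Let $\nu\in V:=\Q N$ and
$M:=\Z\nu+N$. Denote by $\n(\nu,N)$ the ideal generated by the numbers
$Q(x)+2B(\nu,x)$ with $x\in N$. The standing hypotheses of \cite{H14}, which we
adopt, are that for some odd prime $p$ and some $\alpha\geq1$,
\begin{equation}\label{hyp}
\n(\nu,N)=p^\alpha\Z,\qquad [M:N]=p^\alpha,\qquad
\epsilon:=Q(\nu)\in\Z\setminus p\Z.
\end{equation}
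The polynomial to be studied is
\[
H(x):=\frac{Q(x)+2B(\nu,x)}{p^\alpha}\qquad(x\in N).
\]
Note that $M_q=N_q$ for every prime $q\neq p$. Put $d:=dM$, so that
$dN=p^{2\alpha}d$. Let $\rad(dN)$ be the square-free part of $dN$, and let
$t:=\rad(dN)'$ be the part of $\rad(dN)$ prime to $p$. The words \emph{residue}
and \emph{nonresidue} always refer to the quadratic character modulo $p$ of an
integer prime to $p$.

A lattice $L$ on $V$ belongs to the spinor genus $\spn(M)$ if there are an
isometry $\rho$ of $V$ and rotations $\phi_q$ of $V_q$ with trivial spinor norm
such that $L_q=\rho\phi_qM_q$ for all $q$. We use the standard fact that every
positive rational number is the spinor norm of a rotation of $V$
\cite[101:8]{OM}. We also use quadratic reciprocity, the theorems of Witt and
Hasse--Minkowski, and Dirichlet's theorem on primes in progressions. The only
other input is the following.

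\begin{theorem}[{\cite[Corollary to Theorem 3]{DSP}}]\label{dsp}
Let $K$ be a positive definite integral ternary $\Z$-lattice. Every sufficiently
large integer that is primitively represented by some lattice in $\spn(K)$ is
represented by $K$.
\end{theorem}

We first pass from $H$ to the lattice $M$.

\begin{lemma}\label{reduce}
\begin{enumerate}[(1)]
\item $B(M,M)\subseteq\Z$, and $B(x,y)\equiv\epsilon\pmod{p^\alpha}$ for all
$x,y\in\nu+N$.
\item $H$ represents $n$ if and only if $M$ represents $\epsilon+p^\alpha n$.
\item If $H$ is almost universal, then $M_q$ is universal for every $q\neq p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h=p^\alpha H$. For $x,y\in N$ we have $2B(x,y)=h(x+y)-h(x)-h(y)$ and
$4B(\nu,x)=h(x)-h(-x)$, so $4B(M,N)\subseteq p^\alpha\Z$. Since also
$p^\alpha B(M,N)\subseteq\Z$ and $p$ is odd, $B(M,N)\subseteq p^\alpha\Z$. This
gives (1).

By definition, $H$ represents $n$ exactly when $\nu+N$ represents
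$\epsilon+p^\alpha n$. If $w\in a\nu+N$ with $a\in\Z$, then
$Q(w)\equiv a^2\epsilon\pmod{p^\alpha}$. So $Q(w)=\epsilon+p^\alpha n$ forces
$a\equiv\pm1\pmod{p^\alpha}$, and then one of $\pm w$ lies in $\nu+N$. This
gives (2).

For (3), the compact set $Q(M_q)$ contains $\epsilon+p^\alpha n$ for all large
$n$, and these integers are dense in $\Z_q$.
$\square$
\end{proof}

The next lemma holds all the local information we need. The prime $2$ requires
no separate treatment.

\begin{lemma}\label{local}
Let $q$ be a prime for which $M_q$ is universal. Then:
\begin{enumerate}[(1)]
\item $V_q$ is isotropic;
\item the group $\theta(O^+(M_q))$ contains $2$, $d$, and all of $\Z_q^\times$;
\item every nonzero $m\in\Z_q$ equals $q^{2j}Q(x)$ for some primitive $x\in M_q$
and some $j\geq0$ with $q^j\mid 2d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The orthogonal complement of a vector $x$ with $Q(x)=-d$ has discriminant
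$-1$, so it is a hyperbolic plane.

(2) Let $u$ be $2$ or a unit, and take $x\in M_q$ with $Q(x)=u$. Then $\tau_x$
preserves $M_q$. The isometry $-1$ is the product of the symmetries in an
orthogonal basis of $V_q$, so it has spinor norm $d$. Hence $-\tau_x$ is a
rotation of $M_q$ with spinor norm $du$. The case $u=1$ gives $d$, and (2)
follows.

(3) Take a primitive isotropic vector $e\in M_q$. It is part of a basis, so by
Cramer's rule some $f\in M_q$ has $B(e,f)=d$. The vector $g=2df-Q(f)e$ is
isotropic, and $Q(e+ag)=4d^2a$. For $a\in q\Z_q$ the vector $e+ag$ is primitive.
Thus $j=0$ works whenever $\ord_q m>\ord_q(4d^2)$. For any other $m$, write
$m=Q(q^jx)$ with $x\in M_q$ primitive. Then
$2j\leq\ord_q m\leq\ord_q(4d^2)$.
$\square$
\end{proof}

The last two lemmas give the two directions of the theorem.

\begin{lemma}\label{spinor}
Suppose that $M_q$ is universal for all $q\neq p$, and let $m$ be a positive
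integer that is primitively represented by $M_q$ for all $q$. Suppose there is a
prime $\ell$ such that
\begin{equation}\label{free}
\leg{\ell}{p}=-1,\quad\text{and either}\quad \ell\mid 2t
\quad\text{or}\quad -md\in\Q_\ell^{\times2}.
\end{equation}
Then $m$ is primitively represented by a lattice in $\spn(M)$.
\end{lemma}

\begin{proof}
By Hasse--Minkowski there is a $v\in V$ with $Q(v)=m$. For each prime $q$ put
\[
X_q=\{\sigma\in O^+(V_q): v\text{ is a primitive vector of }\sigma M_q\},
\qquad S_q=\theta(X_q).
\]
The set $X_q$ is nonempty by Witt's theorem, since one of $\pm\sigma$ is a
rotation for every isometry $\sigma$. It is stable under right multiplication by
$O^+(M_q)$, and under left multiplication by rotations fixing $v$. For almost all
$q$ it contains $O^+(M_q)$. We shall find a positive integer lying in every
$S_q$.

By Lemma \ref{local}(2), for $q\neq p$ the set $S_q$ is stable under
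multiplication by $2$, by $d$, and by units. Moreover $S_\ell$ is stable under
multiplication by an element of odd $\ell$-adic order. If $\ell\mid2t$, one of
$2$ and $d$ is such an element. If $-md\in\Q_\ell^{\times2}$, the orthogonal
complement of $v$ in $V_\ell$ is a hyperbolic plane. It then contains vectors
$w,w'$ with $Q(w)=1$ and $Q(w')=\ell$, and $\tau_w\tau_{w'}$ fixes $v$ and has
spinor norm $\ell$. In both cases $S_\ell=\Q_\ell^\times$.

Let $a$ be the product of the finitely many primes $q$ for which $S_q$ contains
no unit. Then every $S_q$ contains an element of order $\ord_q a$. It follows
that both $a$ and $a\ell$ lie in $S_q$ for all $q\neq p$. Since $\ell$ is a
nonsquare unit of $\Z_p$, one of the two also lies in $S_p$. Call it $b$.

Choose $\sigma_q\in X_q$ with $\theta(\sigma_q)=b$. By Lemma \ref{local}(2) we
may take $\sigma_q\in O^+(M_q)$ for almost all $q$. So there is a lattice $L$ on
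$V$ with $L_q=\sigma_qM_q$ for all $q$, and $v$ is a primitive vector of $L$. If
$\rho\in O^+(V)$ has spinor norm $b$, then each $\rho^{-1}\sigma_q$ has trivial
spinor norm. Hence $L\in\spn(M)$.
$\square$
\end{proof}

\begin{lemma}\label{descent}
Suppose that $M_q$ is universal for all $q\neq p$, and that
\begin{equation}\label{exc}
p\equiv3\ (\mathrm{mod}\ 4),\quad \rad(d)=pt,\quad
\text{every prime factor of $2t$ is a residue.}
\end{equation}
Let $r$ and $s$ be primes not dividing $2d$, where $r$ is a residue and
$s\equiv-r\pmod p$. If $\nu+N$ represents both $tr^2$ and $ts^2$, then $M$
represents $t$.
\end{lemma}

\begin{proof}
Take $x,y\in\nu+N$ with $Q(x)=tr^2$ and $Q(y)=ts^2$. Their Gram determinant is
the product of the integers
\[
A=trs-B(x,y)\qquad\text{and}\qquad A'=trs+B(x,y).
\]
By Lemma \ref{reduce}(1), $B(x,y)\equiv Q(x)\pmod p$. So
$A\equiv-2tr^2\pmod p$ is a nonresidue, and $A>0$ by the Cauchy--Schwarz
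inequality. Hence some nonresidue prime $\ell$ divides $A$ to an odd power. This
prime does not divide $2tr$, and $\leg{-p}{\ell}=\leg{\ell}{p}=-1$.

The space $V_\ell$ is isotropic of discriminant $pt$, so
$V_\ell\cong[t,-t,-pt]$. By Witt's theorem the orthogonal complement of $x$ in
$V_\ell$ is $[-t,-pt]$. If $z$ is the projection of $y$ to this complement, then
\[
AA'=Q(x)Q(z)=-(X^2+pY^2)\qquad\text{for some }X,Y\in\Q_\ell.
\]
Since $\leg{-p}{\ell}=-1$, the right side is zero or has even order. Either way
$\ell\mid A'$. Thus $\ell$ divides $A+A'=2trs$, which forces $\ell=s$, and so
$s\mid B(x,y)$.

Now reduce modulo $s$. The space $M/sM$ is nondegenerate, and $x$ is anisotropic
in it. The plane orthogonal to $x$ has discriminant $p$ up to squares, so it is
anisotropic. It contains the image of $y$, and $Q(y)\equiv0\pmod s$. Therefore
$y\in sM$, and $Q(y/s)=t$.
$\square$
\end{proof}

\section{Main Result}

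We keep the hypotheses (\ref{hyp}). In condition (b) the symbol is the Kronecker
symbol.

\begin{theorem}\label{main}
The polynomial $H$ is almost universal if and only if $N_q$ is universal for
every prime $q\neq p$ and either
\begin{enumerate}[(1)]
\item $p\not\equiv7\pmod 8$, or
\item $p\equiv7\pmod 8$ and at least one of the following is true:
\begin{enumerate}[(a)]
\item $\ord_p(dN)$ is even;
\item some prime factor $q$ of $\rad(dN)$ has $\leg{-p}{q}=-1$;
\item $\leg{Q(\nu)}{p}=-1$;
\item $M=\Z\nu+N$ represents $\rad(dN)'$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{reduce}(3) we may assume that $M_q=N_q$ is universal for all
$q\neq p$. Call $H$ \emph{exceptional} if (\ref{exc}) holds and $\epsilon$ is a
residue. By quadratic reciprocity, this means exactly that $p\equiv7\pmod8$ and
that (a), (b) and (c) all fail. So we must show that $H$ is almost universal if
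and only if it is not exceptional or $M$ represents $t$.

\emph{Sufficiency.} Assume the latter condition, and let $n$ be large. Applying
Lemma \ref{local}(3) at every $q\neq p$, write
\[
\epsilon+p^\alpha n=k^2m,\qquad k\mid2d,\quad p\nmid k,
\]
where the positive integer $m$ is primitively represented by $M_q$ for all
$q\neq p$. As $m\in\epsilon\Z_p^{\times2}$, it is also primitively represented by
$M_p$, by a unit multiple of $\nu$. By Lemma \ref{reduce}(2) it suffices to show
that $M$ represents $m$. Since $k$ is bounded, $m$ is large. So if some prime
$\ell$ satisfies (\ref{free}), we are done by Lemma \ref{spinor} and
Theorem \ref{dsp}.

Suppose that no prime satisfies (\ref{free}). Then every prime factor of $2t$ is
a residue. Put $p^*=(-1)^{(p-1)/2}p$. If $-mdp^*$ were not a square, the
nontrivial character $\leg{p^*}{\cdot}$ modulo $4mdp$ would differ from
$\leg{-md}{\cdot}$, and so would be nontrivial on the kernel of the latter.
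Dirichlet's theorem would then give a prime $\ell\nmid2mdp$ with
$\leg{\ell}{p}=\leg{p^*}{\ell}=-1$ and $\leg{-md}{\ell}=1$, which satisfies
(\ref{free}). Hence $-mdp^*$ is a square. Its sign shows that
$p\equiv3\pmod4$, so $mdp$ is a square. Since $p\nmid m$, it follows that
$\rad(d)=pt$ and that $m$ is $t$ times the square of an integer. In particular
$\epsilon\equiv k^2m$ is a residue. Thus $H$ is exceptional. By assumption $M$
represents $t$, and therefore it represents $m$.

\emph{Necessity.} Let $H$ be almost universal and exceptional. Since $t$ and
$\epsilon$ are residues, there is an integer $c$ with
$tc^2\equiv\epsilon\pmod{p^\alpha}$. Changing its sign if necessary, we may take
$c$ to be a residue. By Dirichlet's theorem there are arbitrarily large primes
$r\equiv c$ and $s\equiv-c\pmod{p^\alpha}$. Both $tr^2$ and $ts^2$ have the form
$\epsilon+p^\alpha n$ with $n$ large, so both are represented by $\nu+N$. By
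Lemma \ref{descent}, $M$ represents $t$.
$\square$
\end{proof}

\begin{remark}\label{counter}
In \cite{H14}, condition (d) has $\nu+N$ in place of $M$. That condition implies
ours, and by Lemma \ref{reduce}(2) the two agree when
$t\equiv\epsilon\pmod{p^\alpha}$. In general they differ. Take
$N\cong\lan49,7,49\ran$ in a basis $\{e_1,e_2,e_3\}$ and $\nu=\frac27e_1$. Then
\[
H=7x^2+4x+y^2+7z^2,\qquad M\cong\lan1,7,49\ran,\qquad
p^\alpha=7,\quad\epsilon=4,\quad t=1.
\]
The lattice $M_q$ is unimodular for odd $q\neq7$, and $M_2\cong\lan1,-1,1\ran$,
so all of these are universal. Conditions (a), (b) and (c) fail, and $\nu+N$ does
not represent $1$, because its values are congruent to $4$ modulo $7$. But $M$
represents $1$, so $H$ is almost universal.
\end{remark}

\begin{remark}\label{half}
The convention $B(N,N)\subseteq\Z$ is implicit in \cite{H14}, where Lemmas 4 and
5 rely on it. Without it, (\ref{hyp}) still gives $2B(M,N)\subseteq p^\alpha\Z$
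and $Q(M)\subseteq\Z$. Our proof then runs with $d=4\,dM$ and with $2A,2A'$ in
place of $A,A'$, except that $2$ need not lie in $\theta(O^+(M_2))$. One must
therefore replace $2t$ by $t$ in (\ref{free}), and the sufficiency argument yields
only $p\equiv3\pmod4$ in place of $p\equiv7\pmod8$. So Theorem \ref{main} holds
without the convention whenever $p\not\equiv3\pmod8$.

For $p=3$ the convention cannot be dropped. Let $M=\Z^3$ with
\[
Q=3x^2+4y^2+4z^2+4yz+3xz+3xy,
\]
let $N$ be the sublattice $y\equiv z\pmod3$, and let $\nu=(0,-1,1)$. Then
(\ref{hyp}) holds with $p^\alpha=3$. Each $M_q$ with $q\geq5$ is unimodular, and
$M_2$ is universal because $3x^2+3xy+4y^2$ is $\Z_2$-equivalent to $XY$. Yet $M$
does not represent $r^2$ for any prime $r\equiv1\pmod3$
\cite[Proposition 5.1, form B2]{E22}, so $H$ is not almost universal.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CH} W. K. Chan and A. Haensch, Almost universal ternary sums of squares
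and triangular numbers, in: Quadratic and Higher Degree Forms, Dev. Math. 31,
Springer, 2013, 51--62.

\bibitem{CO09} W. K. Chan and B.-K. Oh, Almost universal ternary sums of
triangular numbers, Proc. Amer. Math. Soc. 137 (2009), 3553--3562.

\bibitem{CO13} W. K. Chan and B.-K. Oh, Representations of integral quadratic
polynomials, Contemp. Math. 587 (2013), 31--46.

\bibitem{CX} J.-L. Colliot-Th\'el\`ene and F. Xu, Brauer--Manin obstruction for
integral points of homogeneous spaces and representation by integral quadratic
forms, Compos. Math. 145 (2009), 309--363.

\bibitem{DSP} W. Duke and R. Schulze-Pillot, Representation of integers by
positive ternary quadratic forms and equidistribution of lattice points on
ellipsoids, Invent. Math. 99 (1990), 49--57.

\bibitem{E80} A. G. Earnest, Congruence conditions on integers represented by
ternary quadratic forms, Pacific J. Math. 90 (1980), 325--333.

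\bibitem{E22} A. G. Earnest, Exceptional sets for spinor regular ternary
quadratic forms, arXiv:2203.02620.

\bibitem{EHH} A. G. Earnest, J. S. Hsia and D. C. Hung, Primitive representations
by spinor genera of ternary quadratic forms, J. London Math. Soc. (2) 50 (1994),
222--230.

\bibitem{H14} A. Haensch, A characterization of almost universal ternary
quadratic polynomials with odd prime power conductor, J. Number Theory 141
(2014), 202--213. All references to its statements are to the version
arXiv:1402.1640.

\bibitem{H15} A. Haensch, A characterization of almost universal ternary
inhomogeneous quadratic polynomials with conductor 2, arXiv:1501.01654.

\bibitem{Ja} W. C. Jagy, Integral positive ternary quadratic forms,
arXiv:1010.3677.

\bibitem{JP} B. W. Jones and G. Pall, Regular and semi-regular positive ternary
quadratic forms, Acta Math. 70 (1939), 165--191.

\bibitem{KS} B. Kane and Z.-W. Sun, On almost universal mixed sums of squares and
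triangular numbers, Trans. Amer. Math. Soc. 362 (2010), 6425--6455.

\bibitem{Kn} M. Kneser, Darstellungsma{\ss}e indefiniter quadratischer Formen,
Math. Z. 77 (1961), 188--194.

\bibitem{OM} O. T. O'Meara, Introduction to Quadratic Forms, Springer, 1963.

\bibitem{SP80} R. Schulze-Pillot, Darstellung durch Spinorgeschlechter
tern\"arer quadratischer Formen, J. Number Theory 12 (1980), 529--540.

\bibitem{SP00} R. Schulze-Pillot, Exceptional integers for genera of integral
ternary positive definite quadratic forms, Duke Math. J. 102 (2000), 351--357.

\end{thebibliography}

\end{document}
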